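# Cartan's theorem for totally geodesic submanifolds of naturally reductive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a symmetric space, totally geodesic submanifolds correspond to Lie triple systems and are orbits of subgroups. In naturally reductive spaces the analogous statement is known to fail. We determine, for all such spaces, where it can fail. The statement holds for every submanifold without symmetric de Rham factors. A symmetric factor of non-constant curvature always lies in a locally symmetric totally geodesic orbit. Factors of constant curvature are a genuine exception in every dimension.

## 1. Introduction

Let $M=G/H$ be a naturally reductive Riemannian space, compact or not, with base point $o$ and decomposition $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Put $D_XY=\frac12[X,Y]_{\mathfrak m}$ for $X,Y\in\mathfrak m=T_oM$. Natural reductivity means that $\tau(X,Y,Z)=\langle D_XY,Z\rangle$ is a 3-form. The curvature tensor is
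$$R(X,Y)=[D_X,D_Y]-2D_{D_XY}-\operatorname{ad}[X,Y]_{\mathfrak h}.\tag{1}$$

A subspace $\mathfrak s\subset\mathfrak m$ is *totally geodesic* if it is the tangent space of a totally geodesic submanifold. That submanifold extends to a totally geodesic isometric immersion $\varphi:\Sigma\to M$ with $\Sigma$ complete and simply connected [LR, §3]. The *factors* of $\Sigma$ are its de Rham factors, with the Euclidean factor counted as a single one.

Call $\mathfrak n\subset\mathfrak m$ a *subsystem* if
$$[\mathfrak n,\mathfrak n]_{\mathfrak m}\subset\mathfrak n,\qquad [[\mathfrak n,\mathfrak n]_{\mathfrak h},\mathfrak n]\subset\mathfrak n .$$
Equivalently, $\mathfrak n$ is invariant under $D$ and $R$. These are the "$D$-invariant" totally geodesic subspaces of [LR]. For a symmetric pair they are the Lie triple systems.

By Sagle [Sa], $\mathfrak n+[\mathfrak n,\mathfrak n]_{\mathfrak h}$ is then a subalgebra, and the corresponding orbit through $o$ is totally geodesic with tangent space $\mathfrak n$. We call $\mathfrak n$ *symmetric* if this orbit is locally symmetric, that is, if $(D_W\cdot R)(X,Y)Z=0$ for all $W,X,Y,Z\in\mathfrak n$.

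**The problem** is the converse of Sagle's theorem: which totally geodesic submanifolds arise in this way, and what are the others? The lack of a counterpart to Cartan's theorem is pointed out in the introductions of [ORV], [LR] and [VF].

### Previous results

- Tojo [To] proved that $\mathfrak s$ is totally geodesic if and only if $e^{-D_X}\mathfrak s$ is $R$-invariant for every $X\in\mathfrak s$. This criterion is general, but it produces no subgroup and is hard to use.
- Tsukada [Ts] proved that a simply connected irreducible $M$ with a totally geodesic hypersurface has constant curvature.
- Intrinsic properties inherited by $\Sigma$ are studied in [BPV] and [BN]. It is known that $\Sigma$ is naturally reductive. By [BN], closed totally geodesic submanifolds of normal homogeneous spaces are $\delta$-homogeneous, which is strictly weaker than normal homogeneous.
- The unrestricted converse is false. Gorodski, Kollross and Rodríguez-Vázquez [GKR], and Lorenzo-Naveiro and Rodríguez-Vázquez [LR], found totally geodesic projective planes in normal homogeneous spaces that are not orbits.
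- Positive results come from case studies: Hopf–Berger spheres [ORV], the Stiefel manifolds $V_2(\mathbb R^n)$ [GKR], homogeneous nearly Kähler 6-manifolds [LR], and the flag manifolds $F_{1,2}(\mathbb C^n)$ [VF].

### New results

**Theorem A.** *A subspace $\mathfrak s\subset\mathfrak m$ is totally geodesic if and only if it is an orthogonal sum $\mathfrak s_1\oplus\dots\oplus\mathfrak s_r$ such that*
$$[\mathfrak s_i,\mathfrak s_j]=0=[\mathfrak s_i,[\mathfrak s_j,\mathfrak s_j]_{\mathfrak m}]\qquad(i\ne j),\tag{2}$$
*and each $\mathfrak s_i$ is of one of the following types:*

- **(I)** *a subsystem;*
- **(II)** *an $R$-invariant subspace of a symmetric subsystem;*
- **(III)** *a subspace for which there is $\kappa\in\mathbb R$ with $R(D_X^jY,X)X=\kappa|X|^2D_X^jY$ for all orthogonal $X,Y\in\mathfrak s_i$ and $0\le j<\dim M$.*

*More precisely, the de Rham decomposition of $\Sigma$ is such a sum. Every non-symmetric factor is of type I. Every symmetric factor of non-constant curvature is of type II. Every factor of constant curvature is of type III.*

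The main content is the assertions about types I and II. For surfaces, the necessity of III appears in [LR].

**Corollary B.**

1. *If $\Sigma$ has no symmetric factor of dimension $\ge2$, then $\mathfrak s$ is a subsystem. In particular $\varphi(\Sigma)$ is an orbit of a Lie subgroup of $G$.*
2. *Let $M$ be locally irreducible and not locally symmetric. If $\mathfrak s$ is a maximal proper totally geodesic subspace and $\Sigma$ has no constant curvature factor of dimension $\ge2$, the same conclusion holds.*
3. *If $G$ is compact, a Euclidean factor of any dimension may be allowed in 1 and 2.*
4. *If $M$ is normal homogeneous, so is $\Sigma$.*

Neither type II nor type III can be dispensed with.

**Theorem C.**

1. *Every irreducible symmetric space of compact type is, up to scale, locally isometric to a totally geodesic submanifold of a normal homogeneous flag manifold $SU(n)/T$ that is not an orbit of a subgroup of $SU(n)$.*
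2. *For every $k\ge2$, some normal homogeneous Stiefel manifold has a $k$-dimensional totally geodesic subspace of constant positive curvature that lies in no symmetric subsystem.*

In §6 we also answer, negatively, a question of [LR] about Kähler angles. We do not classify the solutions of the equations III.

### Method

We use Jacobi operators and Tojo's formula, as does Velloso Ferreira [VF], following [GKR]. There one splits $\mathfrak s$ into eigenspaces of a Jacobi operator, transports the splitting along geodesics by Tojo's formula, and differentiates. This forces the off-diagonal components of $D_XY$ to lie in $\mathfrak s$.

In those papers this requires an explicit diagonalization. We use instead the irreducible summands of the isotropy representation of $\Sigma$ itself, and we encode the transport formula in one $\mathfrak g$-valued Killing form. Step 1 of §4 adapts an argument of Olmos and Reggiani [OR2].

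## 2. Tools

The following facts are standard ([KN, Ch. X], [To]). Let $X,Y\in\mathfrak m$.

- The curve $\exp(tX)o$ is a geodesic, and $Y(t)=\exp(tX)_*e^{-tD_X}Y$ is parallel along it.
- The Killing field $X^*$ satisfies $\nabla_YX^*=D_XY$.
- Every $G$-invariant tensor $Q$ satisfies $\nabla_XQ=D_X\cdot Q$.

In particular,
$$(\nabla_X\tau)(Y,Z,W)=-\sum_{\mathrm{cyc}(Y,Z,W)}\langle D_XY,D_ZW\rangle,\tag{3}$$
and this vanishes when $Y=X$.

For a subspace $\mathfrak e$ of a Lie algebra, let $\mathcal N(\mathfrak e)\subset\Lambda^2\mathfrak e$ be the kernel of the bracket. Besides the basic theory of symmetric spaces [He], we use three published theorems.

**(ST)** (Skew-torsion holonomy theorem; Nagy [Na], Olmos–Reggiani [OR1].) Let $K\subset SO(V)$ be a connected Lie subgroup acting irreducibly. Suppose there is a 3-form $\beta\neq0$ all of whose contractions $\beta_X$ lie in $\operatorname{Lie}K$. Then either $K=SO(V)$, or $V$ is a compact simple Lie algebra and $K$ is its adjoint group.

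**(W)** (Wolf [Wo].) If $\mathfrak a$ is compact simple of rank $\ge2$, then $\mathcal N(\mathfrak a)\cong\mathfrak{so}(\mathfrak a)/\operatorname{ad}\mathfrak a$ is a nontrivial irreducible real $\mathfrak a$-module.

**(L)** (Larsson [La]; see also [Zu, Theorem 4] and [GL].) If $\mathfrak l$ is complex semisimple with no ideal $\mathfrak{sl}_2$, then $\mathfrak l\otimes t\mathbb C[t]$ is generated by $\mathfrak l\otimes t$ with only quadratic relations. That is, it is the free Lie algebra on $\mathfrak l$ modulo the ideal generated by $\mathcal N(\mathfrak l)$. The same then holds over $\mathbb R$ for real forms of $\mathfrak l$.

### The canonical Killing form

A vector-valued 1-form $\eta$ is *Killing* if $\nabla\eta$ is skew. Its components are then dual to Killing fields. So $\eta$ is determined by $\eta$ and $\nabla\eta$ at one point. For $Y$ parallel along a geodesic $\gamma$, it satisfies the Jacobi equation
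$$\eta(Y)''=-\eta(R(Y,\gamma')\gamma').\tag{4}$$

For $p=go$ put $\mathfrak h_p=\operatorname{Ad}_g\mathfrak h$ and $\mathfrak m_p=\operatorname{Ad}_g\mathfrak m$. Let $\theta_p:T_pM\to\mathfrak m_p$ be the inverse of $Z\mapsto Z^*_p$. This defines an equivariant $\mathfrak g$-valued 1-form $\theta$. Put
$$b_p(X,Y)=[X,Y]_{\mathfrak h_p}+\tfrac12[X,Y]_{\mathfrak m_p},\qquad b=b_o .$$
Since $\mathfrak g=\mathfrak h_p\oplus\mathfrak m_p$,
$$\sum b_p(X_i,Y_i)=0\iff\sum[X_i,Y_i]=0.\tag{5}$$

**Lemma 1.** *We have $(\nabla_v\theta)(w)=b_p(\theta v,\theta w)$ for $v,w\in T_pM$. A smooth map $\psi$ from a Riemannian manifold to $M$ satisfies $\nabla d\psi=0$ if and only if $\psi^*\theta$ is Killing.*

*Proof.* For the parallel field above, $\theta(Y(t))=e^{t\operatorname{ad}X}e^{-tD_X}Y$. Its derivative at $0$ is $[X,Y]-D_XY=b(X,Y)$. Equivariance gives the first claim.

Since $b_p$ is skew, $(\nabla_v\psi^*\theta)(v)=\theta(\nabla d\psi(v,v))$. The second claim follows because each $\theta_p$ is injective and $\nabla d\psi$ is symmetric. ∎

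If $\mathfrak s$ is totally geodesic, the values of $\varphi^*\theta$ span
$$U(\mathfrak s)=\mathfrak s+b(\mathfrak s,\mathfrak s).$$
Indeed, a functional $\lambda\in\mathfrak g^*$ annihilates these values exactly when the Killing form $\lambda\circ\varphi^*\theta$ has zero 1-jet at the base point.

## 3. Products and constant curvature

**Proposition 2.** *Let $\mathfrak s=\bigoplus\mathfrak s_i$ be the de Rham decomposition of a totally geodesic subspace. Then the subalgebras $\mathfrak g_i$ generated by the $U(\mathfrak s_i)$ commute pairwise, and (2) holds. Conversely, a direct sum of totally geodesic subspaces satisfying (2) is totally geodesic.*

*Proof.* Every Killing field of $\Sigma=\prod\Sigma_i$ is a sum of Killing fields of the factors [KN, Ch. VI, Theorem 3.5]. So $\varphi^*\theta=\sum\mathrm{pr}_i^*\theta_i$, where $\theta_i$ is the restriction of $\varphi^*\theta$ to $\Sigma_i$.

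Let $v\in T\Sigma_i$ and $w\in T\Sigma_j$ with $i\ne j$, at arbitrary foot points. Regard both as vectors at one point of $\Sigma$. Then $(\nabla_v\varphi^*\theta)(w)=0$, so $[\theta_iv,\theta_jw]=0$ by Lemma 1 and (5). Hence $[U(\mathfrak s_i),U(\mathfrak s_j)]=0$. Since $[X,Y]_{\mathfrak m}=2[X,Y]-2b(X,Y)$, condition (2) follows.

Conversely, (2) implies $[\mathfrak s_i,U(\mathfrak s_j)]=0$ for $i\neq j$. Let $\varphi_i:\Sigma_i\to M$ correspond to $\mathfrak s_i$. In normal coordinates near the base point of $\prod\Sigma_i$, define
$$\psi(X_1,\dots,X_r)=\exp X_1\cdots\exp X_r\cdot o .$$
As a function of the $i$-th variable, $\psi$ equals $g\circ\varphi_i$ with $g=\prod_{j\ne i}\exp X_j$, and $\operatorname{Ad}_g$ fixes $U(\mathfrak s_i)$ pointwise. So $\psi^*\theta=\sum\mathrm{pr}_i^*\varphi_i^*\theta$ is Killing. By Lemma 1, $\psi$ is a totally geodesic immersion near the base point, with tangent space $\bigoplus\mathfrak s_i$. ∎

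**Proposition 3.** *A subspace $\mathfrak s$ satisfies III if and only if it is totally geodesic of constant curvature $\kappa$.*

*Proof.* By Cayley–Hamilton, III is equivalent to the same equations for all $j\geq 0$. By the formula for parallel transport, these say that
$$R(Y(t),\gamma')\gamma'=\kappa Y(t)\quad\text{along }\gamma(t)=\exp(tX)o\tag{6}$$
for all orthonormal $X,Y\in\mathfrak s$. This is clearly necessary.

Assume (6). Let $\Sigma_\kappa$ be the space form of curvature $\kappa$ with $T_q\Sigma_\kappa=\mathfrak s$. On a space form every skew 1-jet is the jet of a Killing form. So there is a $\mathfrak g$-valued Killing form $\eta$ on $\Sigma_\kappa$ with $\eta_q(X)=X$ and $(\nabla_X\eta)(Y)=b(X,Y)$.

Let $\psi=\exp_o\circ\exp_q^{-1}$ near $q$. By (6) and the Jacobi equation, $d\psi$ maps parallel fields along radial geodesics to parallel fields with the same initial value. Evaluate $\eta$ and $\psi^*\theta$ on such a field, along the geodesic with unit direction $X$.

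- If the initial value is $X$, both give the constant $X$.
- If the initial value is $Y\perp X$, then by (4) both give the solution of $y''=-\kappa y$, $y(0)=Y$, $y'(0)=b(X,Y)$.

Thus $\psi$ is isometric and $\psi^*\theta=\eta$. Now apply Lemma 1. ∎

## 4. Non-symmetric factors

**Proposition 4.** *If $\Sigma$ is irreducible and not symmetric, then $\mathfrak s$ is a subsystem.*

Let $\nu$ be the normal bundle. For $X,Y$ tangent to $\Sigma$, write
$$D_XY=\alpha_XY+\sigma(X,Y)$$
with $\alpha_XY$ tangent and $\sigma(X,Y)$ normal. As a 3-form, $\alpha=\varphi^*\tau$. For $\xi\in\nu$ define $\sigma_\xi$ by $\langle\sigma_\xi X,Y\rangle=\tau(\xi,X,Y)$. Since $\mathfrak s$ is $R$-invariant, it suffices to show that $\sigma=0$.

### Preparation

The tangential part of a Killing field of $M$ is a Killing field of $\Sigma$. Apply this to $(\theta X)^*$ and $(\theta\xi)^*$, where $X\in T_q\Sigma$ and $\xi\in\nu_q$. We find that
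$$(X,\alpha_X)\quad\text{and}\quad(0,\sigma_\xi)$$
are the 1-jets $(\zeta_q,(\nabla\zeta)_q)$ of Killing fields $\zeta$ of $\Sigma$.

Hence $L=\operatorname{Isom}^0(\Sigma)$ is transitive, and $\sigma_\xi$ lies in the isotropy algebra $\mathfrak k_q\subset\mathfrak{so}(T_q\Sigma)$. The isotropy group $K$ at the base point is compact. It is connected because $\Sigma$ is simply connected. Write $\mathfrak k$ for its Lie algebra.

Average $\alpha$ over $K$ at the base point, and extend the result to an $L$-invariant 3-form $\alpha^0$. Then $(X,\alpha^0_X)$ is also a Killing jet at every point. This has two consequences:
$$\alpha_X-\alpha^0_X\in\mathfrak k_q,\qquad \nabla_XQ=\alpha^0_X\cdot Q\quad\text{for every $L$-invariant tensor }Q.\tag{7}$$
The second identity is $\mathcal L_\zeta Q=0$ for the Killing field with jet $(X,\alpha_X^0)$. Apply it to the curvature tensor of $\Sigma$, which is not parallel and is annihilated by $\mathfrak k$. We obtain
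$$\alpha^0_X\notin\mathfrak k\quad\text{for some }X\in\mathfrak s.\tag{8}$$

**Lemma 5.** *Let $V\subset\mathfrak s$ be $K$-irreducible, with orthogonal complement $V^\perp$ in $\mathfrak s$. Let $0\ne A\in\mathfrak k$ vanish on $V^\perp$. Then $A$ commutes with $\alpha^0_Z$ for all $Z\in V^\perp$. If moreover $\alpha^0_ZA=0$ for all $Z\in V^\perp$, then $V=\mathfrak s$.*

*Proof.* Invariance gives $[A,\alpha^0_Z]=\alpha^0_{AZ}=0$.

Under the second hypothesis, consider the $K$-invariant space $\{Y\in V:\alpha^0_ZY=0\ \forall Z\in V^\perp\}$. It contains $AV\neq0$, so it equals $V$. Thus $\alpha^0(\cdot,V,V^\perp)=0$, and every $\alpha^0_X$ preserves $V$. By (7), the invariant extension of the projection onto $V$ is parallel. Since $\Sigma$ is irreducible, $V=\mathfrak s$. ∎

### Proof of Proposition 4

Fix an orthogonal decomposition $\mathfrak s=\bigoplus V_i$ into $K$-irreducible subspaces.

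**Step 1: $\alpha=\alpha^0$ everywhere.** By (7) and homogeneity, it suffices to rule out a 3-form $\beta\ne0$ on $\mathfrak s$ with all $\beta_X\in\mathfrak k$.

Such a form satisfies $\beta(\cdot,V_i,V_j)=0$ for $i\ne j$. So it is a sum of forms supported on the individual $V_i$, each with contractions in $\mathfrak k$. We may therefore assume that $\beta$ is supported on one summand $V$.

For $Z\in V^\perp$, the skew map $J=\alpha^0_Z$ commutes with all $\beta_X$ by Lemma 5. So moving $J$ from one argument of $\beta$ to another changes the sign:
$$\beta(JX,Y,W)=-\beta(X,JY,W)=\beta(X,Y,JW)=-\beta(JX,Y,W).$$
Hence $J\beta_X=0$ for all $X$, and Lemma 5 gives $V=\mathfrak s$.

Now apply (ST). If $K=SO(\mathfrak s)$, then $\Sigma$ has constant curvature, which is excluded. Otherwise $\mathfrak s$ is a compact simple Lie algebra with adjoint group $K$. Its invariant 3-forms are the multiples of $\langle[\cdot,\cdot],\cdot\rangle$, so every $\alpha^0_X$ lies in $\mathfrak k$. This contradicts (8).

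**Step 2: a Bianchi identity.** By Step 1 and (7),
$$(\nabla_X\alpha)(Y,Z,W)=-\sum_{\mathrm{cyc}(Y,Z,W)}\langle\alpha_XY,\alpha_ZW\rangle .$$
On the other hand, $\nabla\alpha=\varphi^*\nabla\tau$ is given by (3). Subtracting gives
$$\sum_{\mathrm{cyc}(Y,Z,W)}\langle\sigma(X,Y),\sigma(Z,W)\rangle=0.\tag{9}$$
So $S(X,Y)=\sigma_{\sigma(X,Y)}$ is an algebraic curvature tensor with values in $\mathfrak k$.

From now on suppose, for a contradiction, that $\sigma\ne0$ at the base point.

**Step 3: $K$ acts irreducibly.** Since $\sigma_\xi\in\mathfrak k$, we have $\sigma(V_i,V_j)=0$ for $i\ne j$. Then (9) gives $\sigma(V_i,V_i)\perp\sigma(V_j,V_j)$. Choose a summand $V$ and $0\ne\xi\in\sigma(V,V)$. The element $A=\sigma_\xi\in\mathfrak k$ is nonzero and vanishes on $V^\perp$.

Extend $V$ to an $L$-invariant distribution. Each $\mathfrak k_q$ preserves it, so $\tau(V,V^\perp,\nu)=0$ at every point of $\Sigma$.

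Take $Y\in V$ and $Z\in V^\perp$. Since $\alpha_YY=0$, the Killing field with jet $(Y,\alpha_Y)$ has the geodesic $\gamma$ with $\gamma'(0)=Y$ as an integral curve. In particular $\gamma'(t)\in V$. The flow of this field carries $Z$ to a field $Z(t)\in V^\perp$ with $Z'(0)=\alpha_YZ$.

Let $\xi(t)$ be the parallel translate of $\xi$, which stays normal. Differentiate $\tau(\gamma',Z(t),\xi(t))=0$ at $t=0$. By (3) the term with $\nabla\tau$ vanishes, so
$$0=\tau(Y,\alpha_YZ,\xi)=-\langle AY,\alpha_ZY\rangle=\langle\alpha_ZAY,Y\rangle .$$

The map $\alpha_ZA$ is a product of commuting skew maps, so it is symmetric. It vanishes on $V^\perp$, and its quadratic form vanishes on $V$. Hence $\alpha_ZA=0$, and $V=\mathfrak s$ by Lemma 5.

**Step 4: the contradiction.** The $K$-average $\bar S$ of $S$ is nonzero, because the invariant trace $\sum|\sigma(e_i,e_j)|^2$ is positive. Define brackets on $\mathfrak k\oplus\mathfrak s$ by
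$$[A,X]=AX,\qquad [X,Y]=\bar S(X,Y).$$
The Jacobi identity follows from the invariance of $\bar S$ and the Bianchi identity. We obtain an effective, irreducible, non-Euclidean orthogonal symmetric Lie algebra.

After dualizing if necessary, $(\mathfrak k,\mathfrak s)$ is therefore the isotropy representation of an irreducible simply connected compact symmetric space $N$. The invariant form $\alpha^0$ defines a parallel 3-form on $N$.

If $N$ is a simple Lie group, then every $\alpha^0_X$ lies in $\mathfrak k$, as in Step 1. If $\dim N=2$, then $\alpha^0=0$.

In the remaining case $N=G'/K'$, with $G'$ simple and simply connected, and $K'$ connected and nonabelian. The map $\pi_3(K')\to\pi_3(G')=\mathbb Z$ is nonzero because Dynkin indices are positive. Since $\pi_2(K')=0$, the group $\pi_3(N)$ is finite. By the Hurewicz theorem it surjects onto $H_3(N)$. So $b_3(N)=0$, and the parallel form $\alpha^0$ vanishes.

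Each case contradicts (8). Hence $\sigma=0$. ∎

## 5. Symmetric factors

**Proposition 6.** *Let $\Sigma$ be irreducible, symmetric and not of constant curvature. Then $\mathfrak s$ lies in a symmetric subsystem $\hat{\mathfrak s}$ that is contained in the subalgebra generated by $U(\mathfrak s)$.*

*Proof.* Let $\mathfrak l$ be the Lie algebra of $L=\operatorname{Isom}^0(\Sigma)$, with Cartan decomposition $\mathfrak l=\mathfrak k_q\oplus\mathfrak p_q$ at $q\in\Sigma$. We omit the index at the base point. Recall that $[\mathfrak p_q,\mathfrak p_q]=\mathfrak k_q$ and $[\mathfrak p_q,\mathfrak k_q]=\mathfrak p_q$.

**Step 1: a linear map $f:\mathfrak l\to\mathfrak g$.** The symmetric space $\Sigma$ has its own $\mathfrak l$-valued canonical Killing form $\theta^\Sigma$, whose values span $\mathfrak l$. The space of scalar Killing forms on $\Sigma$ has dimension $\dim\mathfrak l$. So every such form is $\lambda\circ\theta^\Sigma$ for a unique $\lambda\in\mathfrak l^*$.

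Therefore $\varphi^*\theta=f\circ\theta^\Sigma$ for a linear map $f$ with image $U(\mathfrak s)$. Applying Lemma 1 to both spaces gives
$$f(\mathfrak p_q)\subset\mathfrak m_{\varphi(q)},\qquad f[X,Y]=b_{\varphi(q)}(fX,fY)\quad(X,Y\in\mathfrak p_q).\tag{10}$$
By (5), the map $X\wedge Y\mapsto[fX,fY]$ annihilates every $\mathcal N(\mathfrak p_q)$. Hence it annihilates the $\mathfrak l$-submodule of $\mathcal N(\mathfrak l)$ generated by $\mathcal N(\mathfrak p)$.

**Step 2: this submodule is all of $\mathcal N(\mathfrak l)$.** First, $\mathcal N(\mathfrak p)\ne0$. Otherwise $\mathfrak k=\mathfrak{so}(\mathfrak p)$ by dimension, and the curvature would be constant.

The claim depends only on the complexification, so for this step we may assume that $\Sigma$ is compact. There are two cases.

- Suppose $\mathfrak l$ is simple. It has rank $\ge2$ since $\Sigma\ne S^2$, and the claim follows from (W).
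- Suppose $\mathfrak l=\mathfrak a\oplus\mathfrak a$ and $\mathfrak p=\{(X,-X)\}$, with $\mathfrak a$ simple. Then $\mathfrak a$ has rank $\ge2$ since $\Sigma\ne S^3$. By (W),
$$\mathcal N(\mathfrak l)=\mathcal N(\mathfrak a\oplus0)\oplus\mathcal N(0\oplus\mathfrak a)\oplus(\mathfrak a\otimes\mathfrak a)$$
is a sum of three inequivalent irreducible modules. A nonzero element of $\mathcal N(\mathfrak p)$ has a nonzero component in each of them, so it generates the sum.

In both cases $\mathfrak l_{\mathbb C}$ has no ideal $\mathfrak{sl}_2$. By (L), there is a Lie algebra homomorphism
$$F:\mathfrak l\otimes t\mathbb R[t]\to\mathfrak g,\qquad F(tX)=fX .$$
Its image is the subalgebra generated by $U(\mathfrak s)$.

**Step 3: the position of the image.** Put $u=t-1$. For $X,Y\in\mathfrak p_q$, equation (10) gives
$$[fX,fY]_{\mathfrak h_{\varphi(q)}}=2f[X,Y]-[fX,fY]=F\big((2t-t^2)[X,Y]\big).$$
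So for all $q$,
$$F((1+u)\mathfrak p_q)\subset\mathfrak m_{\varphi(q)},\qquad F((1-u^2)\mathfrak k_q)\subset\mathfrak h_{\varphi(q)}.\tag{11}$$

These inclusions propagate. Let $\{\mathfrak e,\mathfrak e'\}=\{\mathfrak k,\mathfrak p\}$, let $\mathfrak r\in\{\mathfrak h,\mathfrak m\}$, and let $P\in t\mathbb R[t]$. Suppose that $F(P\mathfrak e_q)\subset\mathfrak r_{\varphi(q)}$ for all $q$.

For $X\in\mathfrak p_q$, the map $\varphi$ sends the geodesic $\exp(\varepsilon X)q$ to $\exp(\varepsilon fX)\varphi(q)$. Therefore
$$e^{-\varepsilon\operatorname{ad}fX}F\big(P\,e^{\varepsilon\operatorname{ad}X}Z\big)\in\mathfrak r_{\varphi(q)}\qquad(Z\in\mathfrak e_q).$$
The derivative at $\varepsilon=0$ is $F((1-t)P[X,Z])$. Thus $F(uP\mathfrak e'_q)\subset\mathfrak r_{\varphi(q)}$ for all $q$.

Now define
$$\tilde{\mathfrak k}=\mathbb R[u^2]\mathfrak k\oplus u\mathbb R[u^2]\mathfrak p,\qquad\tilde{\mathfrak p}=\mathbb R[u^2]\mathfrak p\oplus u\mathbb R[u^2]\mathfrak k .$$
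This is a $\mathbb Z_2$-grading of $\mathfrak l[u]$, and multiplication by $u$ maps each summand into the other. By induction from (11),
$$F((1+u)\tilde{\mathfrak p})\subset\mathfrak m,\qquad F((1-u^2)\tilde{\mathfrak k})\subset\mathfrak h .$$

**Step 4: the subsystem.** Put $\Psi x=F((1+u)x)$ for $x\in\tilde{\mathfrak p}$, and let $\hat{\mathfrak s}=\Psi(\tilde{\mathfrak p})$. It contains $f(\mathfrak p)=\mathfrak s$.

Since $(1+u)^2=(1-u^2)+2u(1+u)$, we have
$$[\Psi x,\Psi y]=F\big((1-u^2)[x,y]\big)+2\Psi(u[x,y]).$$
By Step 3 this is the decomposition into $\mathfrak h$ and $\mathfrak m$. Hence
$$D_{\Psi x}\Psi y=\Psi[ux,y],\qquad[[\Psi x,\Psi y]_{\mathfrak h},\Psi z]=\Psi\big((1-u^2)[[x,y],z]\big),$$
and $\hat{\mathfrak s}$ is a subsystem. By (1),
$$R(\Psi x,\Psi y)\Psi z=\Psi\big((u^2-2u^2-(1-u^2))[[x,y],z]\big)=-\Psi[[x,y],z].$$
Since $\operatorname{ad}(uw)$ is a derivation of $\mathfrak l[u]$, it follows that $D_{\Psi w}\cdot R=0$ on $\hat{\mathfrak s}$. ∎

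## 6. The main theorem and its consequences

**Proof of Theorem A.** Each factor of $\Sigma$ is itself totally geodesic in $M$. Necessity and the assertions about factors therefore follow from Propositions 2, 3, 4 and 6.

Conversely, subspaces of type I are totally geodesic by Sagle's theorem. Those of type II are totally geodesic by Cartan's theorem, applied inside the locally symmetric orbit. Those of type III are totally geodesic by Proposition 3. Proposition 2 handles the sum. ∎

**Proof of Corollary B.** If $\mathfrak n_i\subset\mathfrak g_i$ are subsystems, then $[\mathfrak n_i,\mathfrak n_i]_{\mathfrak h}\subset\mathfrak g_i$. Since the $\mathfrak g_i$ commute, $\sum\mathfrak n_i$ is a subsystem. Lines are subsystems, so Proposition 4 proves part 1.

For part 2, let $\mathfrak n_i=\hat{\mathfrak s}_i$ for the factors covered by Proposition 6, and let $\mathfrak n_i=\mathfrak s_i$ for the others. By maximality, the subsystem $\mathfrak n=\sum\mathfrak n_i$ is either $\mathfrak s$ or $\mathfrak m$.

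Suppose $\mathfrak n=\mathfrak m$. Then some $\hat{\mathfrak s}_i$ occurs in the sum. By (1) and the commutation of the $\mathfrak g_j$, it is preserved by $D_X$ and $R(X,Y)$ for all $X,Y\in\mathfrak m$. The endomorphisms $(\nabla^jR)(X,Y)$ span the holonomy algebra and lie in the Lie algebra generated by these maps. So irreducibility gives $\hat{\mathfrak s}_i=\mathfrak m$. Then $M$ is locally symmetric, a contradiction. Hence $\mathfrak n=\mathfrak s$.

For part 3, let $X,Y$ be tangent to the Euclidean factor. By (4),
$$e^{t\operatorname{ad}X}e^{-tD_X}Y=\theta(Y(t))=Y+t\,b(X,Y).$$
For compact $G$ the left side is bounded. Hence $b(X,Y)=0$, and $[X,Y]=0$ by (5). So this factor is a subsystem, and the preceding arguments apply.

For part 4, each non-symmetric factor covers an orbit with Lie algebra $\mathfrak s_i\oplus[\mathfrak s_i,\mathfrak s_i]_{\mathfrak h}$. This orbit is normal homogeneous for the restricted invariant inner product. The symmetric factors have nonnegative curvature, so they are normal homogeneous too. ∎

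### Kähler angles

Let $J$ be an invariant orthogonal almost complex structure on $M$ with $D_XJ=-JD_X$. The canonical nearly Kähler structure of a naturally reductive 3-symmetric space has this property. A submanifold has *constant Kähler angle* $\phi$ if the tangential part $P$ of $J$ satisfies $P^2=-\cos^2\phi\cdot\mathrm{Id}$.

The introduction of [LR] asks whether totally geodesic submanifolds of irreducible strictly nearly Kähler manifolds, of non-constant curvature, always have Kähler angle $0$ or $\pi/2$. In higher dimensions the answer is no.

**Corollary D.** *If $\Sigma$ is irreducible and not symmetric, then it has constant Kähler angle $\phi$. It is nearly Kähler if $\phi\neq\pi/2$. Every rational number in $[0,1]$ occurs as $\cos\phi$ with $M$ irreducible, strictly nearly Kähler and of non-constant curvature.*

*Proof.* By Corollary B, $\Sigma$ covers an orbit, and $D_X$ preserves $\mathfrak s$ for $X\in\mathfrak s$. So $P$ is an invariant tensor on the orbit that anticommutes with these $D_X$. Hence $\nabla_X(P^2)=[D_X,P^2]=0$, and the symmetric tensor $P^2$ is scalar. Also $(\nabla_XP)X=-2PD_XX=0$, so $P/\cos\phi$ is nearly Kähler.

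For the examples, take $M=SU(3n)/S(U(n)^3)$ with its normal metric, where $n=p+q\ge2$. Its nearly Kähler structure multiplies the blocks $(1,2),(2,3),(3,1)$ by $i$. Consider the homomorphism
$$\iota:\mathfrak{su}(3)\to\mathfrak{su}(3n),\qquad\iota X=X\otimes\operatorname{diag}(I_p,0)+\bar X\otimes\operatorname{diag}(0,I_q).$$
It maps diagonal matrices into $\mathfrak h$ and off-diagonal matrices into $\mathfrak m$. The image of the latter is thus a subsystem, with $\Sigma=SU(3)/T^2$. For off-diagonal $X,Y$,
$$\langle\iota X,\iota Y\rangle=(p+q)\langle X,Y\rangle,\qquad\langle J\iota X,\iota Y\rangle=(p-q)\langle JX,Y\rangle .$$
So $\cos\phi=|p-q|/(p+q)$. ∎

## 7. Proof of Theorem C

### Part 1

Let $\mathfrak l=\mathfrak k\oplus\mathfrak p$ be the compact symmetric pair, and embed $\mathfrak l$ in some $\mathfrak{so}(n)$. For $SU(n)/T$, with $T$ the diagonal torus, $\mathfrak{so}(n)\subset\mathfrak m$ is a symmetric subsystem with $R(X,Y)Z=-\frac14[[X,Y],Z]$. So $\mathfrak p$ is totally geodesic and has the required local geometry.

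Suppose the Killing field of $A+X$, with $A\in\mathfrak t$ and $X\in\mathfrak m$, is tangent to this submanifold near $o$. Then $X\in\mathfrak p$, and the covariant derivative $\operatorname{ad}A+D_X$ preserves $\mathfrak p$.

For $Y\in\mathfrak p$, the matrix $[A,Y]$ is purely imaginary, while $D_XY=\frac12[X,Y]\in\mathfrak k$ is real. Hence $[X,\mathfrak p]\subset\mathfrak k\cap\mathfrak p=0$, so $X=0$. Thus all such fields vanish at $o$, and the submanifold is not an orbit. ∎

### Part 2

The construction is modelled on the projective spaces of dimensions 2 and 3 found in [ORV].

**The ambient space.** Choose a Clifford module $c:\mathbb R^k\to\mathfrak{so}(r)$, so that $c(X)^2=-|X|^2I$. Let $E=\mathbb R^k\otimes\mathbb R^r$ and $\lambda=1/k$. Take
$$G=SO(\mathbb R^r\oplus E)\times SO(r),\qquad H=SO(E)\times\Delta SO(r),$$
with the invariant inner product $(-\operatorname{tr})\oplus(-\lambda\operatorname{tr})$. Then $G/H$ is a Stiefel manifold.

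The space $\mathfrak m=\mathfrak h^\perp$ consists of the elements
$$(A,B):=\left(\begin{pmatrix}\lambda A&-B^T\\B&0\end{pmatrix},\,-A\right),\qquad A\in\mathfrak{so}(r),\quad B:\mathbb R^r\to E .$$
Put $\Omega=(B^TB'-B'^TB)/(1+\lambda)$. Matrix multiplication gives
$$[(A,B),(A',B')]_{\mathfrak m}=\big((\lambda-1)[A,A']-\Omega,\ \lambda(BA'-B'A)\big).\tag{12}$$
The $\mathfrak h$-component of this bracket acts on $\mathfrak m$ by
$$(A'',B'')\mapsto([C,A''],\ C_EB''-B''C),\tag{13}$$
where $C=\lambda[A,A']-\Omega$ and $C_E=B'B^T-BB'^T$. By (1), the Jacobi operator of $v\in\mathfrak m$ is
$$R(\cdot,v)v=\Gamma_v-D_v^2,\qquad\text{where }\Gamma_vw=[[v,w]_{\mathfrak h},v].$$

**The subspace.** Put $a^2=(1+\lambda)(2+\lambda)/2$ and $\mu=\lambda(1+\lambda)/2$. Since $a^2\ge k\mu$, there is a real $d$ with $2ad-kd^2=\mu$. For an orthonormal basis $e_i$ of $\mathbb R^k$, define
$$B_Xs=a\,X\otimes s+d\sum_ie_i\otimes c(e_i)c(X)s\qquad(s\in\mathbb R^r).$$
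Then
$$B_X^TB_Y=a^2\langle X,Y\rangle I+\mu\,c(X)c(Y).$$
In particular $B_X^TB_X=(1+\lambda)|X|^2I$. So $X\mapsto\hat X=(c(X),B_X)$ is a homothety onto a $k$-dimensional subspace $\mathfrak s\subset\mathfrak m$.

**It is totally geodesic.** Fix orthonormal $X,Y\in\mathbb R^k$, and write $x=c(X)$ and $y=c(Y)$. Put $N=B_Y-\frac\lambda2B_Xxy$. Then
$$B_X^TN=0,\qquad N^TN=\rho I,\qquad\rho=(1+\lambda)(1-\lambda^2/4)>0 .$$

Every $w\in\operatorname{span}\{y,xy\}$ is skew and anticommutes with $x$. Put $v_w=(w,\frac\lambda2B_Xxw)$. For the pair $(\hat X,v_w)$ we have $\Omega=C=\lambda xw$ and $C_E=\lambda B_XxwB_X^T$. So (12) and (13) give
$$D_{\hat X}v_w=(\tfrac\lambda2-1)v_{xw},\qquad\Gamma_{\hat X}v_w=2\lambda v_w .$$
For $N'\in\operatorname{span}\{N,Nx\}$ they give
$$D_{\hat X}(0,N')=-\tfrac\lambda2(0,N'x),\qquad\Gamma_{\hat X}(0,N')=(1+\lambda)(0,N').$$

The vectors $v_w$ and $(0,N')$ therefore span a $D_{\hat X}$-invariant space. It contains $\hat Y=v_y+(0,N)$. On this space the Jacobi operator of $\hat X$ is the scalar
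$$2\lambda+(1-\tfrac\lambda2)^2=1+\lambda+\tfrac{\lambda^2}4=(1+\tfrac\lambda2)^2 .$$
So $\mathfrak s$ satisfies III with $\kappa>0$, and Proposition 3 applies.

**It lies in no symmetric subsystem.** Let $\mathfrak n\supset\mathfrak s$ be a subsystem. The vectors $v_y$ and $(0,N)$ are eigenvectors of $D_{\hat X}^2$. Their eigenvalues differ because $\lambda\ne1$. Hence $\mathfrak n$ contains $P=(0,N)$, and then also $Q=(0,Nx)$.

By (12), $[P,Q]_{\mathfrak m}=-\frac{2\rho}{1+\lambda}(x,0)$, so $Z=(x,0)\in\mathfrak n$. From (12) and (13),
$$D_PZ=\tfrac\lambda2Q,\qquad\Gamma_PZ=0,\qquad\Gamma_PQ=2\rho\,\tfrac{2+\lambda}{1+\lambda}\,Q .$$
Therefore
$$(D_P\cdot R)(Z,P)P=[D_P,\Gamma_P]Z=-\lambda\rho\,\tfrac{2+\lambda}{1+\lambda}\,Q\ne0,$$
and $\mathfrak n$ is not symmetric. ∎
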